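\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TNN}{Gr^{\mathrm{TNN}}}
\newcommand{\TP}{Gr^{\mathrm{TP}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\mg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{$\mathtt M$}

\title[The minimal genus of KP--II solitons]{The minimal genus of $\mathtt M$--curves for KP--II multiline solitons in the totally nonnegative Grassmannian}
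\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abenda and Grinevich obtained each real regular KP--II soliton with data in a $d$--dimensional positroid cell of $\TNN(k,n)$ from a degenerate \M--curve of genus $d$. For generic data this genus is $k(n-k)$. We allow the curve to depend on the soliton, and we look for the least possible genus. We prove that genus $\lfloor (k(n-k)+n-1)/2\rfloor$ is enough for every soliton. For $2\le k\le n-2$, the least genus which is enough for an open set of solitons is exactly $\lceil (k(n-k)+2n)/4\rceil$, apart from two pairs $(k,n)$. In general that value is not enough for all solitons, since an open set of them needs genus at least $(k(n-k)+n+1)/3$. For $k=3$ and even $n\ge 6$ the worst case is exactly $3n/2-3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The KP--II equation has two classical families of real regular solutions. Multi--line solitons are labelled by $n$ real phases and a point of the totally nonnegative Grassmannian $\TNN(k,n)$ \cite{KW}. Finite--gap solutions are labelled by an \M--curve and a divisor with one point on each finite oval \cite{Kr,DN}. S.~P.~Novikov asked whether the solutions of the first family are degenerations of those of the second.

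Abenda and Grinevich gave a positive answer. They used curves of genus $k(n-k)$ for the top cell $\TP(k,n)$ \cite{AG1}, and curves of genus $d$, modelled on Le--graphs, for any positroid cell of dimension $d$ \cite{AG2}. They later passed to other plabic graphs, which give genus at least $d$ \cite{AG3}, and identified the totally positive Schubert cells with real components of Jacobians \cite{AG4}. Ichikawa and Kodama \cite{IK} found another degeneration through Schottky groups, whose genus on the top cell is again $k(n-k)$. Genus $n-1$ is known to occur for special families of solitons, which come from curves with two rational components \cite{Ab,Nak,ACFM}.

Genus $d$ cannot be lowered if a single curve has to serve a whole cell, because then only the divisor varies. Novikov's question, however, concerns one soliton at a time, and the moduli of the curve may carry part of the soliton data. We show that this lowers the genus by a factor of two to four, and that no larger gain is possible for generic data. Let $\mg$ be the least genus of a degeneration which produces a given soliton (Definition \ref{def:genus}). We prove the following.
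\begin{enumerate}
\item Every soliton with data in $\TNN(k,n)$ has $\mg\le (k(n-k)+n-1)/2$.
\item For $2\le k\le n-2$, almost every soliton has $\mg\ge\lceil (k(n-k)+2n)/4\rceil$, and this genus is enough on an open set. For $(k,n)=(4,10)$ and $(6,10)$ the right value is larger by one.
\item For $n\ge3$ there is an open set of solitons with $\mg\ge(k(n-k)+n+1)/3$. For $k=3$ and even $n\ge6$ the maximum of $\mg$ is $3n/2-3$, to be compared with $k(n-k)=3n-9$.
\end{enumerate}
The lower bounds have analogues in every connected cell. By (3), the parameter count behind (2) does not give the genus of all generic real regular solitons, and different open sets can need different genera.

We do not determine the worst case for general $k$. When $k$ and $n-k$ are large, our results place it between $\frac13k(n-k)$ and $\frac12k(n-k)$, up to terms linear in $n$. The lower bounds concern degenerations to curves with real nodes which contain the rational Sato component, as in \cite{AG2}. The other components may have any genus, and nothing is assumed about the limit of the divisors.

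Several tools come from earlier work. The reduction of a degenerating theta series to a sum over a Delaunay cell goes back to Mumford \cite{Mum}, and was developed for KP in \cite{AFMS,Ich,ACFM}. Grassmannian graphs are due to Postnikov \cite{Pos2}. The graph used for (1) is Scott's quadrilateral plabic graph \cite{Sc} with every second square collapsed, and its billiard description is close to the Lissajous divides of \cite{FPST}. The sharpness in (2) rests on the interpolation theorem of Atanasov, Larson and Yang \cite{ALY}. A related link between line bundles on \M--curves and on--shell diagrams appears in \cite{Tev}.

\smallskip
\paragraph{\textbf{Outline of the main construction}}
The theta series of an \M--curve is a sum of positive terms, indexed by the integer functions on the set of ovals. Its quadratic form is the energy of an electrical network whose vertices are the ovals. When the curve degenerates, the jump of the function across each node can take at most two values. For a curve dual to a planar graph, the surviving terms are the perfect orientations of the graph.

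A rational component with four nodes has a cross--ratio, which can replace the weight of a square face of a plabic graph. Doing this for half of the faces gives (1). Counting all the parameters of the limit gives the lower bound in (2). For (3) we take soliton data whose Pl\"ucker coordinates live on many well separated scales. Each scale forces a combinatorial change in the network, and planarity allows only three changes per oval.

\smallskip
\paragraph{\textbf{Plan of the paper}}
Section \ref{sec:KP} recalls the two families of solutions and defines $\mg$, and Section \ref{sec:main} states the theorems. Section \ref{sec:theta} describes the limits of theta functions. The theorems are proved in Sections \ref{sec:upper}--\ref{sec:worst}. Section \ref{sec:ex} treats $k=2$ and $k=3$, and completes the proof of the last theorem. The Appendix lists the facts on positroid cells that we use.

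\smallskip
\noindent\textbf{Notations:}
\begin{enumerate}
\item $1\le k<n$, $[n]=\{1,\dots,n\}$, and $\one_I$ is the indicator vector of $I$;
\item $\vec t=(t_1=x,t_2,\dots)$ has finitely many nonzero entries, and $\theta(\zeta,\vec t)=\sum_l\zeta^lt_l$. Convergence of functions of $\vec t$ is locally uniform in each finite set of times;
\item $\cK=\{\kappa_1<\dots<\kappa_n\}$ is a fixed set of real phases;
\item $V_I(\lambda)=\prod_{i<j,\ i,j\in I}(\lambda_j-\lambda_i)$, and $V_I=V_I(\kappa)$.
\end{enumerate}

\section{KP--II solitons and their finite--gap approximations}\label{sec:KP}

\subsection{Multi--line solitons}
Let $[A]\in\TNN(k,n)$ have maximal minors $\Delta_I(A)\ge0$. The corresponding solution of the KP hierarchy is
\begin{equation}\label{eq:sol}
u_A=2\partial_x^2\log\tau_A,\qquad \tau_A=\sum_I\Delta_I(A)\,V_I\exp\sum_{i\in I}\theta(\kappa_i,\vec t).
\end{equation}
The sets $I$ with $\Delta_I(A)>0$ are the bases of the matroid $\cM$ of $A$. The points with a given matroid form a positroid cell. The cell is \emph{irreducible} if each $i\in[n]$ lies in some base but not in all bases. It is \emph{connected} if its matroid is connected, that is, if the vectors $\one_I$, $I\in\cM$, span an affine space of dimension $n-1$. Connected cells are irreducible, and the top cell is connected. We put
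\[
\pi_I(A)=\Delta_I(A)V_I/\tau_A(\vec 0).
\]
These numbers sum to $1$ and determine $[A]$.

\subsection{Real regular finite--gap solutions}
Let $\Gamma$ be a smooth \M--curve of genus $g$ with ovals $\Omega_0,\dots,\Omega_g$. Let $P_0\in\Omega_0$, and let $1/\zeta$ be a real local parameter at $P_0$. The ovals cut $\Gamma$ into two planar domains. We call $\Gamma_+$ the one where $\operatorname{Im}\zeta>0$ near $P_0$.

Let $\Lambda\simeq\Z^g$ be the lattice of integer vectors $\varphi=(\varphi_0,\dots,\varphi_g)$ modulo constants, normalized by $\varphi_0=0$. Let $H_\varphi$ be the harmonic function on $\Gamma_+$ which equals $\varphi_j$ on $\Omega_j$. Let $\omega_\varphi$ be the holomorphic differential on $\Gamma$ with $\operatorname{Im}\omega_\varphi=-\pi\,dH_\varphi$ on $\Gamma_+$. Define
\[
E(\varphi)=\pi\int_{\Gamma_+}|\nabla H_\varphi|^2,\qquad U(\varphi,\vec t)=\sum_{l\ge1}t_lU_l(\varphi),
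\]
where $\omega_\varphi=\sum_{l\ge1}U_l(\varphi)\zeta^{-l-1}d\zeta$ near $P_0$.

Take the finite ovals $\Omega_1,\dots,\Omega_g$ as $b$--cycles. As $a$--cycles take the doubles of disjoint arcs joining $\Omega_0$ to the finite ovals. With suitable orientations $\oint_{a_j}\omega_\varphi=2\pi i\varphi_j$, and $-E$ is the quadratic form of the Riemann matrix. In this basis the divisors with one point on each finite oval correspond to the real arguments of the theta function \cite{DN}, \cite[Ch.~VI]{Fay}, \cite{BBEIM}. The real regular finite--gap solutions are therefore
\begin{equation}\label{eq:fg}
u=2\partial_x^2\log\sum_{\varphi\in\Lambda}e^{-F(\varphi)+U(\varphi,\vec t)}+c,\qquad F(\varphi)=\tfrac12E(\varphi)-\langle z,\varphi\rangle,
\end{equation}
with $z\in\R^g$ arbitrary. The constant $c$ is a fixed multiple of the coefficient of $\zeta^{-2}d\zeta$ in the normalized differential of the second kind with principal part $d\zeta$.

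We attach to these data the probability measure on $\Lambda$ proportional to $e^{-F}$. A translation of $\Lambda$ changes $z$ but not $u$. So we may assume, when convenient, that $F$ attains its minimum at $\varphi=0$.

\subsection{The genus of a soliton}
A \emph{nodal \M--curve} is a real nodal curve which is a limit of smooth \M--curves, and all of whose nodes are real with two real branches. We always assume that the normalization $\Gamma_0$ of the component through the smooth point $P_0$ is $\CP^1$, with a real affine coordinate $\zeta$ such that $\zeta(P_0)=\infty$. This is the Sato component of \cite{AG2}.

\begin{definition}\label{def:genus}\textbf{The minimal genus.}
We write $\mg(\cK,[A])$ for the least $g$ such that there is a sequence of real regular finite--gap data $(\Gamma_\nu,P_0,\zeta_\nu,z_\nu)$ on smooth curves of genus $g$ with the following properties:
\begin{enumerate}
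\item $(\Gamma_\nu,P_0)$ converges to a nodal \M--curve, and $\zeta_\nu\to\zeta$ in a neighbourhood of $P_0$;
\item the solutions \eqref{eq:fg} converge to $u_A$.
\end{enumerate}
\end{definition}

\section{The minimal genus for soliton data in $\TNN(k,n)$: the main theorems}\label{sec:main}

All statements hold for every choice of $\cK$.

\begin{theorem}\label{thm:upper}\textbf{A bound for all soliton data.}
For every $[A]\in\TNN(k,n)$,
\[
\mg(\cK,[A])\le\left\lfloor\frac{k(n-k)+n-1}{2}\right\rfloor .
\]
The limit curve may be chosen with rational components only.
\end{theorem}

This is smaller than $k(n-k)$ whenever $2\le k\le n-2$. Remark \ref{rem:squares} gives a bound which depends on the cell.

\begin{theorem}\label{thm:generic}\textbf{The least genus for generic soliton data.}
\begin{enumerate}
\item Let $n\ge3$ and let $\cS$ be a connected cell of dimension $d$. Then $\mg(\cK,[A])\ge(d+2n)/4$ for almost every $[A]\in\cS$.
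\item Let $2\le k\le n-2$. Put $\gamma=12$ if $(k,n)$ is $(4,10)$ or $(6,10)$, and otherwise
\[
\gamma=\left\lceil\frac{k(n-k)+2n}{4}\right\rceil .
\]
Then $\mg\ge\gamma$ almost everywhere in $\TP(k,n)$, and $\mg\le\gamma$ on a nonempty open subset.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:worst}\textbf{Soliton data which need a larger genus.}
\begin{enumerate}
\item Let $n\ge3$. Every connected cell of dimension $d$ has a nonempty open subset on which $\mg\ge(d+n+1)/3$.
\item Let $n$ be even, $k$ odd and $3\le k\le n-3$. Then $\TP(k,n)$ has a nonempty open subset on which $\mg\ge k(n-k)/3+n/2$.
\item For even $n\ge6$, the maximum of $\mg$ on $\TNN(3,n)$ equals $3n/2-3$. So the bound in (2) is sharp for $k=3$.
\end{enumerate}
\end{theorem}

\section{Theta functions on nodal \M--curves}\label{sec:theta}

\subsection{The network of ovals}
On a smooth \M--curve the form $E$ vanishes on constants, so
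\[
E(\varphi)=\sum_{i<j}c_{ij}(\varphi_i-\varphi_j)^2 .
\]
Here $c_{ij}$ is $\pi$ times the inward flux through $\Omega_j$ of the harmonic measure of $\Omega_i$. By the maximum principle $c_{ij}\ge0$.

\begin{lemma}\label{lem:net}
Suppose that $F$ attains its minimum on $\Lambda$ at $0$. Then
\[
F(\varphi)=\sum_{i<j}\rho_{ij}(\varphi_i-\varphi_j),\qquad \rho_{ij}(r)=\tfrac12c_{ij}r^2-q_{ij}r,\qquad |q_{ij}|\le\tfrac12c_{ij}.
\]
In particular $\rho_{ij}(r)\ge\frac12c_{ij}(r^2-|r|)\ge0$ for $r\in\Z$, and
\begin{equation}\label{eq:rho}
\rho_{ij}(1)+\rho_{ij}(-1)=c_{ij},\qquad \rho_{ij}(\pm2)\ge c_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z_0=-\sum_{j\ge1}z_j$. For any set $X$ of ovals, the inequalities $F(\pm\one_X)\ge0$ say that $|\sum_{i\in X}z_i|\le\frac12\sum_{i\in X,\,j\notin X}c_{ij}$. By the max--flow min--cut theorem, $z$ is the divergence of a flow $q$ which respects the capacities $c_{ij}/2$.
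\end{proof}

\subsection{Degenerate data}
Let $\Gamma$ be a nodal \M--curve of arithmetic genus $g$. The nearby smooth \M--curves are obtained by varying the real moduli of the components and replacing each node $e$ by a neck $ww'=s_e>0$. One half of the neck is a strip of length $L_e=-\log s_e$, whose two long sides lie on ovals. We write $\xi_e(\varphi)$ for the difference between the values of $\varphi$ on these two sides, taken in a fixed order.

We use the classical variational formulas for this family \cite[Ch.~III]{Fay}, \cite{Ya,HN}. They apply because the vanishing cycles lie in the span of the $a$--cycles. As the smooth curve tends to $\Gamma$,
\begin{equation}\label{eq:plumb}
E(\varphi)-\sum_eL_e\,\xi_e(\varphi)^2\ \longrightarrow\ E_\Gamma(\varphi)=\sum_CE_C(\varphi).
\end{equation}
Here $C$ runs over the components of the normalization of $\Gamma$. The term $E_C$ is the regularized energy of the bounded harmonic function on the half of $C$ with the boundary values given by $\varphi$. It is real analytic in the moduli of $C$. A change of the local coordinates at the nodes adds multiples of the forms $\xi_e^2$. On the sublattice where all $\xi_e$ vanish, $E_\Gamma$ is a sum of ordinary Dirichlet energies and is positive definite.

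Suppose that $C$ has genus $h$ and that its nodes $p_1,\dots,p_m$ lie on one oval. Let $\xi_i$ be the residue at $p_i$ of the limit of $\omega_\varphi$. Let $\varphi'\in\Z^h$ be the values of $\varphi$ on the other ovals of $C$, measured from a fixed arc of the first one. Then
\begin{equation}\label{eq:EC}
e^{-E_C(\varphi)/2}=\prod_{i<j}|\mathcal E(p_i,p_j)|^{\xi_i\xi_j}\,\exp\Big(\tfrac12\langle B\varphi',\varphi'\rangle+\big\langle\varphi',\textstyle\sum_i\xi_i\mathcal A(p_i)\big\rangle\Big),
\end{equation}
where $\mathcal E$, $B$ and $\mathcal A$ are the prime form, the Riemann matrix and the Abel map of $C$. For $C=\CP^1$ with nodes at $\lambda_1,\dots,\lambda_m$, this is $\prod_{i<j}|\lambda_i-\lambda_j|^{\xi_i\xi_j}$.

Let $Z\subset\R$ be the set of points of $\Gamma_0$ which lie over nodes. For $p\in Z$, let $\xi_p(\varphi)$ be the value of $\varphi$ on the right of $p$ minus its value on the left. On $\Gamma_0$ the differential $\omega_\varphi$ tends to $\sum_p\xi_p(\varphi)\,d\zeta/(\zeta-p)$. The normalized differential of the second kind tends to $d\zeta$. Hence
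\begin{equation}\label{eq:U}
U(\varphi,\vec t)\to\sum_{p\in Z}\xi_p(\varphi)\,\theta(p,\vec t),\qquad c\to0 .
\end{equation}

\begin{definition}\label{def:deg}\textbf{Degenerate data.}
Degenerate data of genus $g$ consist of a nodal \M--curve $\Gamma$ of genus $g$, a vector $z\in\R^g$, and, for each node $e$, a set $J_e$ equal to $\{0\}$, $\{0,1\}$ or $\{0,-1\}$. We put
\[
\cP=\{\varphi\in\Lambda:\ \xi_e(\varphi)\in J_e\text{ for all }e\}.
\]
We let $\mu$ be the probability measure on $\cP$ proportional to $\exp(-\frac12E_\Gamma(\varphi)+\langle z,\varphi\rangle)$, and we define
\[
\tau(\vec t)=\sum_{\varphi\in\cP}\mu(\varphi)\exp\sum_{p\in Z}\xi_p(\varphi)\,\theta(p,\vec t).
\]
\end{definition}

On $\cP$ each $\xi_e^2$ coincides with a linear form, which can be absorbed in $z$. So the local coordinates at the nodes play no role. For the same reason we may contract the rational components other than $\Gamma_0$ which have one or two nodes.

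\begin{proposition}\label{prop:limit}\textbf{Limits of finite--gap solutions.}
\begin{enumerate}
\item For any degenerate data there are smooth data of the same genus which satisfy condition (1) of Definition \ref{def:genus} with limit $\Gamma$, whose measures converge to $\mu$ in total variation, and whose solutions converge to $2\partial_x^2\log\tau$.
\item If smooth data satisfy condition (1) of Definition \ref{def:genus}, then a subsequence of their solutions converges to $2\partial_x^2\log\tau$ for some degenerate data on the limit curve.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases we show three things: $F_\nu\to+\infty$ outside $\cP$; on $\cP$, $F_\nu$ tends to $\frac12E_\Gamma$ plus a linear form; and $F_\nu(\varphi)\ge\varepsilon|\varphi|^2-K$ with $\varepsilon>0$ and $K$ independent of $\nu$. Dominated convergence and \eqref{eq:U} then give the convergence of the measures, and of the series in \eqref{eq:fg} for complex times. The convergence of the solutions follows.

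(1) Open all the nodes and take $\zeta_\nu=\zeta$. Write $J_e=\{0,\epsilon_e\}$ with $\epsilon_e\in\{0,\pm1\}$, and put $z_\nu=z+\frac12\sum_e\epsilon_eL_e\xi_e$. By \eqref{eq:plumb},
\[
F_\nu=\tfrac12\sum_eL_e(\xi_e^2-\epsilon_e\xi_e)+\tfrac12E_\Gamma-\langle z,\varphi\rangle+o(1)|\varphi|^2 .
\]
The form $L\sum_e\xi_e^2+E_\Gamma$ is positive definite for large $L$, and the three properties follow.

(2) Put the minimum of $F_\nu$ at $0$ and apply Lemma \ref{lem:net}. By \eqref{eq:plumb}, $c_{ij}\to\infty$ if some node lies between $\Omega_i$ and $\Omega_j$, and $c_{ij}$ converges otherwise. Pass to a subsequence along which all $\rho_{ij}(\pm1)$ converge in $[0,\infty]$. If $c_{ij}\to\infty$, then by \eqref{eq:rho} and convexity the integers at which $\rho_{ij}$ stays bounded form one of the sets $\{0\}$, $\{0,1\}$, $\{0,-1\}$, and $\rho_{ij}\to\infty$ at the other integers. This defines the sets $J_e$. We take $J_e=\{0\}$ if both sides of $e$ lie on the same oval.

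Thus $F_\nu$ tends to $+\infty$ outside $\cP$ and converges on $\cP$. On $\cP$ it is the sum of a linear form and of a quadratic form which tends to $\frac12E_\Gamma$, so its limit has the required shape. Finally, the pairs with $\lim c_{ij}>0$ form a connected graph, since $E_\Gamma$ is positive definite where all $\xi_e$ vanish. The inequality $\rho_{ij}(r)\ge\frac12c_{ij}(r^2-|r|)$ then gives the quadratic lower bound.
\end{proof}

When $Z=\cK$ we write $\xi(\varphi)=(\xi_{\kappa_1}(\varphi),\dots,\xi_{\kappa_n}(\varphi))$. We say that degenerate data \emph{represent} $[A]$ if $Z=\cK$ and, for some base $I_*$ of $A$,
\begin{equation}\label{eq:rep}
\mu\{\varphi:\ \xi(\varphi)=\one_I-\one_{I_*}\}=\pi_I(A)\qquad\text{for all }I.
\end{equation}

\begin{proposition}\label{prop:rep}\textbf{A criterion for the minimal genus.}
Let $[A]$ lie in an irreducible cell. Then $\mg(\cK,[A])$ is the least genus of degenerate data which represent $[A]$.
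\end{proposition}

\begin{proof}
If \eqref{eq:rep} holds, then $\tau/\tau_A$ is the exponential of an affine function of $\vec t$, and Proposition \ref{prop:limit}(1) applies.

Conversely, Proposition \ref{prop:limit}(2) gives degenerate data of genus $\mg(\cK,[A])$ with $\partial_x^2\log(\tau/\tau_A)=0$. So $\log(\tau/\tau_A)$ is affine in $x$. As $x\to+\infty$, one exponential dominates $\tau_A$, because a matroid has a unique base of largest weight when the weights $\kappa_i$ are distinct. The same is true for $\tau$. Indeed, let $Z=\{p_1<\dots<p_r\}$, and let $y_i$ be the value of $\varphi$ on $(p_i,p_{i+1})$. The coefficient of $x$ in the exponent is $-\sum_i(p_{i+1}-p_i)y_i$. The set $\cP$ is closed under pointwise minimum, so only one vector $(y_i)$ maximizes this coefficient. Comparing the dominant terms, we see that $\tau/\tau_A$ is the exponential of an affine function of all the times.

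By the Vandermonde determinant, a vector $(\xi_p)$ with zero sum is determined by the function $\sum_p\xi_p\theta(p,\vec t)$. We may therefore compare $\tau$ and $\tau_A$ term by term. Since the cell is irreducible and $0\in\cP$, we find that $\cK\subset Z$, that $\xi_p=0$ on $\cP$ for $p\notin\cK$, and that \eqref{eq:rep} holds.

It remains to remove the points of $Z\setminus\cK$. Separate the two branches of a node over such a point. This cuts $\Gamma_+$ across a strip. If the sides of the strip lie on different ovals, we get a nodal \M--curve of genus one less, whose lattice is $\{\xi_p=0\}$ and whose measure is the same. If they lie on the same oval, the curve falls into two pieces and $\mu$ is a product measure. We then discard the piece which does not contain $\Gamma_0$. In both cases \eqref{eq:rep} is preserved and the genus does not grow.
\end{proof}

\begin{remark}\label{rem:conn}
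Suppose that the cell of $[A]$ is connected. Let $f_i$, $i\in\Z/n$, be the oval which contains the arc of $\Gamma_0$ from $\kappa_i$ to $\kappa_{i+1}$, so that $f_0=\Omega_0$ and $\xi_{\kappa_i}(\varphi)=\varphi(f_i)-\varphi(f_{i-1})$. By \eqref{eq:rep} the map $\xi$ has rank $n-1$. Hence the $n$ ovals $f_i$ are distinct, and $\mg(\cK,[A])\ge n-1$. If $n\ge3$, it also follows that no two points of $\cK$ are glued to each other.
\end{remark}

\section{Proof of Theorem \ref{thm:upper}: curves from Grassmannian graphs}\label{sec:upper}

We use the terminology of the Appendix. A Grassmannian graph is called \emph{elementary} if each internal vertex has a type $(a,m)$ with $\min(a,m-a)\in\{1,2\}$.

\begin{proposition}\label{prop:graph}\textbf{The curve of an elementary graph.}
Let $\cG$ be an elementary Grassmannian graph with $g+1$ faces. Suppose that a plabic refinement of $\cG$ is reduced and parametrizes an irreducible cell $\cS$. Then $\mg(\cK,[A])\le g$ for every $[A]$ in the closure of $\cS$. The limit curve may be chosen with rational components only.
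\end{proposition}

\begin{proof}
First let $[A]\in\cS$. Write its minors as sums over the perfect orientations of the refinement, as in (A2), and group the terms by the orientation induced on $\cG$. Up to a common factor,
\begin{equation}\label{eq:glue}
\Delta_I(A)=\sum_{\cO:\ I(\cO)=I}w(\cO)\prod_v\Delta_{\mathrm{In}_v(\cO)}(A_v).
\end{equation}
Here $\cO$ runs over the perfect orientations of $\cG$, and $w(\cO)$ is a product of positive edge factors. For an internal vertex $v$ of type $(a,m)$, $\mathrm{In}_v(\cO)$ is the set of incoming edges and $[A_v]\in\TP(a,m)$.

There are real numbers $\lambda^v_1<\dots<\lambda^v_m$ and $\alpha_j>0$ such that $\Delta_J(A_v)$ is proportional to $V_J(\lambda^v)\prod_{j\in J}\alpha_j$. For $a=1$ this is clear. For $a=2$, write the columns of $A_v$ as $\alpha_j(1,\lambda_j^v)$ in a suitable basis. The cases $m-a\le2$ follow by passing to complements, because
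\[
V_J(\lambda)=V_{[m]}(\lambda)\,V_{J^c}(\lambda)\prod_{j\in J^c}\prod_{i\ne j}|\lambda_i-\lambda_j|^{-1}.
\]
We absorb the $\alpha_j$ in $w(\cO)$.

Take one copy of $\CP^1$ for each internal vertex $v$, with the points $\lambda^v_j$ assigned to its edges in cyclic order. Take $\Gamma_0$, with the points $\kappa_i$, for the boundary of the disk. Glue these points in pairs according to the edges of $\cG$. After the nodes are opened, $\Gamma_+$ is a ribbon neighbourhood of the spherical graph obtained from $\cG$ by collapsing the boundary of the disk to a vertex. So we have a nodal \M--curve $\Gamma$ of genus $g$, whose ovals are the faces of $\cG$.

Fix a perfect orientation $\cO_*$ and put $I_*=I(\cO_*)$. Any perfect orientation $\cO$ is obtained from $\cO_*$ by reversing a set of edges. At each vertex of the spherical graph, this set has as many incoming as outgoing edges. It is therefore the set of jumps of a unique $\varphi\in\Lambda$, with signs prescribed by $\cO_*$. This identifies the perfect orientations with a set $\cP$ as in Definition \ref{def:deg}. We choose the overall sign so that $\xi(\varphi)=\one_{I(\cO)}-\one_{I_*}$.

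On the component of $v$ the residues are $\pm(\one_{\mathrm{In}_v(\cO)}-\one_{\mathrm{In}_v(\cO_*)})$. By \eqref{eq:EC},
\[
e^{-E_\Gamma(\varphi)/2}=e^{\ell(\varphi)}\,V_{I(\cO)}\prod_vV_{\mathrm{In}_v(\cO)}(\lambda^v)
\]
with $\ell$ affine. The function $\log w(\cO)$ is also affine in $\varphi$. So there is a $z$ for which \eqref{eq:glue} becomes \eqref{eq:rep}, and Proposition \ref{prop:rep} applies.

Now let $[A]$ be a limit of points $[A_\nu]\in\cS$, so that $u_{A_\nu}\to u_A$. Along a subsequence, the nodal curves just constructed for $A_\nu$ converge. Only collisions of real points on the rational components other than $\Gamma_0$ can occur, so the limit is a nodal \M--curve with rational components. Approximate the $\nu$--th degenerate data closely enough by smooth data, using Proposition \ref{prop:limit}(1). The resulting sequence satisfies Definition \ref{def:genus} for $[A]$.
\end{proof}

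\begin{remark}\label{rem:squares}
A reduced trivalent plabic graph gives the genus $d$ of \cite{AG2}. Suppose that it has $s$ square faces with alternating colours and no common vertices. Collapsing them to vertices of type $(2,4)$ gives $\mg\le d-s$ on the whole cell.
\end{remark}

\begin{construction}\label{con:bill}\textbf{The billiard graph.}
Let $R=[0,n-k]\times[0,k]$. The vertices are the lattice points of $R$ with even sum of coordinates. The edges are the diagonals of unit squares which join two such points. Exactly $n$ vertices lie on $\partial R$, and we join each of them to the boundary of a surrounding disk by a leg.

The vertices inside $R$ have type $(2,4)$, so strands go straight through them. A vertex on $\partial R$ which is not a corner is trivalent. We give it the type, $(1,3)$ or $(2,3)$, for which the strands follow the cyclic rule
\[
\text{leg}\ \to\ \text{edge of slope }-1\ \to\ \text{edge of slope }+1\ \to\ \text{leg}.
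\]
A vertex at a corner is bivalent, and we erase it.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $s\in\R/2n\Z$ be the clockwise arc length on $\partial R$ from the origin. The legs are at the even values of $s$. A chord of slope $-1$ joins $s$ to $-s$, and a chord of slope $+1$ joins $s$ to $2k-s$. Each strand follows one chord of the first kind and then one of the second, where a chord at a corner may have length zero. It therefore goes from $s$ to $s+2k$, and the strand permutation is $i\mapsto i+k$.

The graph has $n$ boundary faces. Its internal faces surround the interior lattice points with odd sum of coordinates, and there are $\lfloor(k-1)(n-k-1)/2\rfloor$ of them. The other interior lattice points are the vertices of type $(2,4)$, and each adds one face to a plabic refinement. The refinement thus has $n+(k-1)(n-k-1)=k(n-k)+1$ faces. By (A3) it is reduced and parametrizes $\TP(k,n)$, whose closure is $\TNN(k,n)$. Proposition \ref{prop:graph} applies with
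\[
g=n-1+\left\lfloor\frac{(k-1)(n-k-1)}2\right\rfloor=\left\lfloor\frac{k(n-k)+n-1}2\right\rfloor. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:generic}: generic soliton data}\label{sec:generic}

\subsection{The lower bound}\label{sub:count}
Consider degenerate data of genus $g$ which represent a point of the connected cell $\cS$. We may assume that $\Gamma$ is stable. By Remark \ref{rem:conn} it has $\delta\ge n$ nodes. Stable curves of its topological type have $3g-3-\delta$ moduli. Of these, $n-3$ are the moduli of $(\Gamma_0,\cK)$, which are fixed. Adding $z\in\R^g$, we are left with
\begin{equation}\label{eq:count}
4g-n-\delta\ \le\ 4g-2n
\end{equation}
real parameters. There are finitely many choices of the topological type, of the sets $J_e$ and of $I_*$. For each choice, the left side of \eqref{eq:rep} is a smooth function of the parameters.

By Proposition \ref{prop:rep}, the set $\{[A]\in\cS:\mg(\cK,[A])\le g\}$ is thus covered by countably many smooth images of manifolds of dimension at most $4g-2n$. It has measure zero in $\cS$ if $4g-2n<d$. This proves part (1).

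\subsection{Curves with two smooth components}
Let $C$ be a smooth \M--curve of genus $h$, with points $p_1,\dots,p_n$ in cyclic order on one oval. Glue $p_i$ to $\kappa_i\in\Gamma_0$. This gives a nodal \M--curve of genus $g=n-1+h$. Fix a $k$--element set $I_*$, and choose the sets $J_e$ so that $\xi(\varphi)+\one_{I_*}\in\{0,1\}^n$ on $\cP$. Summing \eqref{eq:EC} over $\varphi'$, we find that the left side of \eqref{eq:rep} is proportional to $V_ID_I$, where
\begin{equation}\label{eq:fay}
D_I=\prod_{i\in I}\alpha_i\prod_{i<j,\ i,j\in I}|\mathcal E(p_i,p_j)|\ \Theta\Big(w+\sum_{i\in I}\mathcal A(p_i)\Big).
\end{equation}
Here $\Theta$ is the Riemann theta function of $C$. As $z$ varies, $w\in\R^h$ is arbitrary, and so is $\alpha\in\R^n_{>0}$ up to a common factor.

We recall Fay's determinant formula \cite[Ch.~II]{Fay}. Let $\mathcal L$ be a nonspecial line bundle of degree $h+k-1$ on a curve of genus $h$, and let $\sigma_1,\dots,\sigma_k$ be a basis of its sections. Up to a product of factors depending on one point each, $\det\sigma_a(p_i)$ for $k$ points $p_i$ equals
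\[
\prod_{i<j}\mathcal E(p_i,p_j)\ \Theta\Big(w+\sum_i\mathcal A(p_i)\Big),
\]
where $w$ is the point of the Jacobian determined by $\mathcal L$. Thus the $D_I$ are the Pl\"ucker coordinates of the subspace $H^0(C,\mathcal L)\subset\C^n$ obtained by evaluation at $p_1,\dots,p_n$. They are positive, so our data represent a point of $\TP(k,n)$.

The evaluation map is defined and holomorphic on the complement of a proper analytic subset of a connected complex manifold $X_h$. This manifold parametrizes the $n$--pointed curves of genus $h$ with a Teichm\"uller marking, together with $w\in\C^h$ and $\alpha\in(\C^*)^n$. We denote the map by $\Phi_h$. The real data above form a totally real submanifold $X_h^{\R}$ whose real dimension is the complex dimension of $X_h$.

We now quote the interpolation theorem of \cite{ALY}. \emph{Let $r\ge2$ and $e\ge h+r$. There is a nonspecial curve of degree $e$ and genus $h$ in $\CP^r$ through $n$ general points if and only if
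\[
(r-1)n\le(r+1)e-(r-3)(h-1),
\]
except for $(e,h,r)=(5,2,3)$ and $(7,2,5)$, where the condition is $n\le9$.}

For $r=k-1$ and $e=h+k-1$, the inequality becomes $4h\ge(k-2)(n-k-2)$. The exceptions matter only when $h=2$ and $(k,n)$ is $(4,10)$ or $(6,10)$. The least $h$ allowed by the theorem is therefore $h=\gamma-n+1$.

For this $h$ and $k\ge3$, the columns of a general complex $k\times n$ matrix lie on such a curve. So the image of $\Phi_h$ contains a dense open subset of the complex Grassmannian. For $k=2$ and $h=0$ this is obvious. By Sard's theorem the differential of $\Phi_h$ is onto at some point, hence outside a proper analytic subset. Such a subset cannot contain $X_h^\R$. The restriction of $\Phi_h$ to $X_h^\R$ is therefore a submersion at some point, and its image contains an open subset of $\TP(k,n)$. On this subset $\mg\le n-1+h=\gamma$.

The inequality $\mg\ge\gamma$ almost everywhere follows from part (1), except for the two special pairs. For these $d=24$, and we have to exclude $g=11$. By \eqref{eq:count}, only data with exactly $n$ nodes could cover a set of positive measure. For such data the rest of the curve is smooth. It is connected because the matroid is connected, and its nodes lie in cyclic order on one oval because $\Gamma_+$ is planar. So these data are those of \eqref{eq:fay} with $h=2$. If the differential of $\Phi_2$ were onto somewhere, it would be onto at a general point of $X_2$. Ten general points would then lie on a nonspecial curve of genus $2$ and degree $k+1$, contrary to the interpolation theorem. By Sard's theorem the image of $X_2^\R$ has measure zero. This proves part (2). \qed

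\section{Proof of Theorem \ref{thm:worst}: soliton data on many scales}\label{sec:worst}

\subsection{Two estimates}
We need estimates which are uniform over all smooth \M--curves of a given genus.

\begin{lemma}\label{lem:gauss}
Let $Q$ be a positive definite quadratic form on $\R^r$. Let $F$ be the sum of $\frac12Q$ and an affine function, and let $F_{\min}$ be its minimum on $\Z^r$. Put $\Theta_Q=\sum_{v\in\Z^r}e^{-Q(v)/2}$. Then
\[
\Theta_Q\,e^{-F_{\min}}\le\sum_{v\in\Z^r}e^{-F(v)}\le2^r\,\Theta_Q\,e^{-F_{\min}} .
\]
\end{lemma}

\begin{proof}
We may assume that $F_{\min}=F(0)=0$. The lower bound follows from $e^{-F(v)}+e^{-F(-v)}\ge2e^{-Q(v)/2}$. For the upper bound, let $v_0$ minimize $F$ on one of the $2^r$ cosets of $2\Z^r$. Then
\[
2F(v_0+2v)\ge F(v_0+2v)+F(v_0)=2F(v_0+v)+Q(v)\ge Q(v),
\]
so this coset contributes at most $\Theta_Q$.
\end{proof}

\begin{lemma}\label{lem:planar}
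Let smooth \M--curves converge to a real stable curve, with nodes of any kind. Then $c_{ij}$ stays bounded, unless $\Omega_i$ and $\Omega_j$ contain the two sides of the strip at a real node with real branches.
\end{lemma}

\begin{proof}
The domain $\Gamma_+$ consists of a part of bounded geometry, of strips of lengths $L_e\to\infty$ at the real nodes with real branches, and of long annuli at the other nodes. The strips alone give $E(\varphi)\ge\sum_eL_e\xi_e(\varphi)^2$.

For an upper bound, take a test function with boundary values $\varphi$ which is linear across each strip and constant on each long annulus. The constant is $\varphi_j$ if the annulus is adjacent to $\Omega_j$, and $0$ otherwise. On the remaining part we can extend this function with energy $O(|\varphi|^2)$. The Dirichlet principle gives $E(\varphi)=\sum_eL_e\xi_e(\varphi)^2+O(|\varphi|^2)$, and the lemma follows by polarization.
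\end{proof}

\subsection{The planar network of a boundary cell}
We write $\beta(\cN)$ for the first Betti number of a graph $\cN$. For a set $Y$ of edges, $\operatorname{rk}Y$ is the number of edges in a spanning forest of $Y$.

\begin{proposition}\label{prop:chain}
Let $n\ge3$, and let $\cS$ be a connected cell such that $\mg\le g$ on a dense subset of $\cS$. Let $\cS'$ be a cell in the closure of $\cS$, of dimension $d'$ and with matroid $\cM'$. Then there are a graph $\cN$ drawn in a disk, whose boundary circle is a cycle $f_0,\dots,f_{n-1}$ of $\cN$, a set $J_e\in\{\{0\},\{0,1\},\{0,-1\}\}$ for each edge of $\cN$ with a chosen direction, and a base $I_0\in\cM'$, with the following properties.
\begin{enumerate}
\item Let $\varphi$ run over the integer functions on the vertices whose increment along each edge $e$ lies in $J_e$. Then the vectors $(\varphi(f_i)-\varphi(f_{i-1}))_{i\in[n]}$ are exactly the vectors $\one_I-\one_{I_0}$, $I\in\cM'$.
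\item $d'+\beta(\cN)\le3g-n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the soliton data.}
By (A1) there is a chain of cells $\cS_0,\dots,\cS_{d'}=\cS'$, each in the closure of the next, with matroids
\[
\{I_0\}=\cM_0\subsetneq\cM_1\subsetneq\dots\subsetneq\cM_{d'}=\cM'.
\]
For each $\nu\ge1$ we claim that there are numbers $1=T_0\le T_1\le\dots\le T_{d'}$ and a point $[A_\nu]\in\cS$ such that, for all $j$,
\begin{equation}\label{eq:scales}
\pi_I(A_\nu)>e^{-T_j}\quad\text{for }I\in\cM_j,\qquad\sum_{I\notin\cM_j}\pi_I(A_\nu)<e^{-\nu T_j}.
\end{equation}
The point of $\cS_0$ satisfies the conditions for $j=0$. Suppose that a point of $\cS_j$ satisfies the conditions up to $j$. They are open conditions, so a nearby point of $\cS_{j+1}$ satisfies them too. It also satisfies the conditions for $j+1$ if $T_{j+1}$ is large enough. At the end we move from $\cS'$ into $\cS$, and by density we can require $\mg(\cK,[A_\nu])\le g$.

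From now on $\nu\to\infty$. The numbers $T_j$ depend on $\nu$, and we pass to subsequences freely.

\emph{Step 2: the curves.}
Represent $[A_\nu]$ by degenerate data. We may assume that they all have the same genus, and we call it $g$, since a smaller genus only strengthens (2). We may also assume that the nodal curves converge to a real stable curve. It contains $\Gamma_0$, with nodes at $\cK$.

By Proposition \ref{prop:limit}(1), replace the $\nu$--th data by very close smooth data, with function $F_\nu$ and measure $\mu_\nu$. Put $b(\varphi)=\xi(\varphi)+\one_{I_*}$, and identify a base with its indicator vector. We can arrange that the smooth curves have the same limit as the nodal ones, and that
\begin{equation}\label{eq:scales2}
\mu_\nu\{b=\one_I\}>e^{-T_j}\quad(I\in\cM_j),\qquad\mu_\nu\{b\notin\cM_j\}<e^{-\nu T_j}
\end{equation}
for all $j$. We can also arrange that the conductance between $f_{i-1}$ and $f_i$ exceeds $\nu T_{d'}$ for all $i$, where the $f_i$ are the distinct ovals of Remark \ref{rem:conn}. Translate the lattice so that $F_\nu$ has its minimum $0$ at $\varphi=0$. Then $b(\varphi)=b(0)+\xi(\varphi)$.

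Collapse each oval to a vertex, and draw an edge across each strip of Lemma \ref{lem:planar}. We get a plane graph on $g+1$ vertices. The component $\Gamma_0$ does not degenerate, so the $n$ edges at $\cK$ form a cycle $f_0,\dots,f_{n-1}$ which bounds a face. We take this face as the outer one. Delete loops and repeated edges, keeping this cycle, and call the result $\mathcal H$.

The conductances of the pairs which are not edges of $\mathcal H$ are bounded. Add edges to make $\mathcal H$ connected without changing $\beta=\beta(\mathcal H)$. The new graph has $g+\beta$ edges, and each of its $\beta$ inner faces has at least three sides. Hence $2(g+\beta)\ge3\beta+n$, that is,
\begin{equation}\label{eq:beta}
\beta(\mathcal H)\le2g-n .
\end{equation}

\emph{Step 3: the constraints at each scale.}
For an integer vector $b$ with sum $k$, the set $\{\varphi:b(\varphi)=b\}$ is a coset of a sublattice which does not depend on $b$. Let $m_\nu(b)$ be the minimum of $F_\nu$ on this coset. Lemma \ref{lem:gauss} gives
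\[
\mu_\nu\{b(\varphi)=b\}=K_\nu\,e^{-m_\nu(b)+O(1)},
\]
where $K_\nu$ does not depend on $b$ and $O(1)$ depends only on $g$. We have $m_\nu\ge0$, $m_\nu(b(0))=0$ and $\mu_\nu\{b=\one_{I_0}\}>1/e$. So $\log K_\nu$ is bounded, and $b(0)=\one_{I_0}$ for large $\nu$. By \eqref{eq:scales2},
\begin{equation}\label{eq:dich}
m_\nu(b)=O(T_j)\ \text{ if }b\in\cM_j,\qquad m_\nu(b)/T_j\to\infty\ \text{ otherwise}.
\end{equation}

Write $F_\nu=\sum_e\rho_e$ as in Lemma \ref{lem:net}, where $e$ runs over the pairs of ovals. We may assume that each ratio $\rho_e(\pm1)/T_j$ is bounded or tends to infinity. Put
\[
J_e^j=\{r\in\Z:\ \rho_e(r)=O(T_j)\}.
\]
By \eqref{eq:rho} and convexity, $J^j_e$ is one of $\{0\}$, $\{0,1\}$, $\{0,-1\}$, $\Z$. Moreover $\rho_e/T_j\to\infty$ uniformly outside $J_e^j$. These sets increase with $j$.

Let $\cN_j$ be the graph on all the ovals whose edges are the pairs with $J^j_e\ne\Z$. Let $Y_j$ be the set of pairs with $J_e^j=\{0\}$. Both decrease with $j$. The graph $\cN_j$ is contained in $\mathcal H$ and contains the outer cycle. Let $\cP_j$ be the set of all $\varphi\in\Lambda$ whose increment along each pair $e$ lies in $J^j_e$. We claim that
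\begin{equation}\label{eq:proj}
b(\cP_j)=\cM_j .
\end{equation}
If $\varphi\in\cP_j$, then $F_\nu(\varphi)=O(T_j)$, and so $b(\varphi)\in\cM_j$ by \eqref{eq:dich}. If $b\in\cM_j$, take a minimizer of $F_\nu$ on the coset of $b$. All $\rho_e$ are nonnegative, so each of them is $O(T_j)$ at this minimizer. The minimizer therefore lies in $\cP_j$ for large $\nu$.

\emph{Step 4: counting the changes.}
The integer $\Psi_j=\beta(\cN_j)+\operatorname{rk}Y_j$ does not increase with $j$. We claim that it decreases strictly. Suppose instead that $\beta(\cN_j)=\beta(\cN_{j+1})$ and $\operatorname{rk}Y_j=\operatorname{rk}Y_{j+1}$, and take $\varphi\in\cP_{j+1}$.

By the second equality, the ends of each edge of $Y_j$ are joined by a path in $Y_{j+1}$, so $\varphi$ has zero increment along this edge. For the other edges of $\cN_{j+1}$ we have $J^j_e=J^{j+1}_e$. Thus $\varphi$ satisfies the constraints of level $j$ on all the edges of $\cN_{j+1}$.

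By the first equality, the edges of $\cN_j\setminus\cN_{j+1}$ form a forest on the set of connected components of $\cN_{j+1}$. We can therefore add a constant to $\varphi$ on each component so that the increments along these edges vanish. On the component of the outer cycle we take the constant $0$. The new function lies in $\cP_j$ and has the same $b$. By \eqref{eq:proj} we get $\cM_{j+1}=\cM_j$, a contradiction.

It follows from this and \eqref{eq:beta} that
\[
d'+\beta(\cN_{d'})\le d'+\Psi_{d'}\le\Psi_0\le\beta(\mathcal H)+g\le3g-n .
\]
The graph $\cN=\cN_{d'}$ with the sets $J_e^{d'}$ has the required properties.
\end{proof}

\subsection{Proof of parts (1) and (2)}
For part (1), take $\cS'=\cS$. The outer cycle gives $\beta(\cN)\ge1$. So the set where $\mg\le g$ cannot be dense in $\cS$ if $3g<d+n+1$, which is the assertion.

For part (2), suppose that $\mg\le g$ on a dense subset of $\cS=\TP(k,n)$. Let $\cS'$ be the cell of (A4). It has dimension $k(n-k)-n/2$, and its non--bases are the cyclic intervals $(a,a+k]$ with $a$ even. Any two non--bases differ in at least two elements. So the rank function $r$ of $\cM'$ satisfies $r(X)=|X|$ for $|X|<k$ and $r(X)=k$ for $|X|>k$, while $r(a,a+k]=k-1$ for even $a$.

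In the graph $\cN$ of Proposition \ref{prop:chain}, give each edge, in each of its two directions, a length equal to the largest increment allowed in that direction. The length $D(f,f')$ of a shortest directed path from $f$ to $f'$ is the maximum of $\varphi(f')-\varphi(f)$ over the admissible functions. By property (1) of the proposition,
\[
D(f_a,f_b)=r(a,b]-|I_0\cap(a,b]|
\]
for each cyclic interval $(a,b]$.

Let $a$ be even, let $b=a+k$, and let $f_c$ be a third outer vertex. If $c$ lies between $a$ and $b$, the intervals $(a,c]$ and $(c,b]$ have ranks with sum $k$. Otherwise both have rank $k$, and together they cover $[n]$ once and $(a,b]$ once more. In both cases
\[
D(f_a,f_c)+D(f_c,f_b)=D(f_a,f_b)+1 .
\]
So a shortest path from $f_a$ to $f_{a+k}$ meets no other outer vertex. In particular it uses no outer edge.

Choose one such path for each even $a$. Since $3\le k\le n-3$, the paths for $a$ and $a+2$ have interlacing ends, and so they meet. Since $k$ is odd, every outer vertex is an end of one of the paths. Their union is thus a connected graph which contains all the outer vertices and no outer edge. Adding the $n$ outer edges, we get $\beta(\cN)\ge n$. Property (2) of the proposition gives
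\[
k(n-k)-\frac n2+n\le3g-n,
\]
that is, $g\ge k(n-k)/3+n/2$. This proves part (2). Part (3) is proved in Section \ref{sub:three}. \qed

\section{Soliton data in $\TP(2,n)$ and $\TP(3,n)$, and comparison with the Le--network construction}\label{sec:ex}

\subsection{The case $k=2$}
The graph with a single internal vertex, of type $(2,n)$, is elementary and has $n$ faces. By Proposition \ref{prop:graph} and Remark \ref{rem:conn}, $\mg=n-1$ at every point of $\TP(2,n)$. The Le--graph gives genus $2n-4$. Our curve has two rational components, as in \cite{Ab,Nak,ACFM}.

For $n=4$, the example of \cite{AG2} is
\[
A=\begin{pmatrix}1&0&-w_{13}&-w_{13}(w_{14}+w_{24})\\0&1&w_{23}&w_{23}w_{24}\end{pmatrix},
\]
and it is treated there with a curve of genus $4$. Here we glue $\kappa_1,\dots,\kappa_4$ to points $\lambda_1<\dots<\lambda_4$ of a second copy of $\CP^1$, chosen so that
\[
\frac{(\lambda_2-\lambda_1)(\lambda_4-\lambda_3)}{(\lambda_4-\lambda_1)(\lambda_3-\lambda_2)}=\frac{\Delta_{12}\Delta_{34}}{\Delta_{14}\Delta_{23}}=\frac{w_{14}}{w_{24}} .
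\]
This curve has genus $3$. One of the four parameters of the soliton has become a modulus of the curve.

\subsection{The case $k=3$}\label{sub:three}
Let $n=2m\ge6$. Take a triangulated $m$--gon with vertices $1,\dots,m$ in clockwise order. Attach two legs, numbered $2v-1$ and $2v$, to the vertex $v$, and give it the type $(2,\deg v)$. A strand then skips one edge at each vertex.

The strand from the leg $2v-1$ follows the side from $v$ to $v+1$ and leaves by the leg $2v+2$. The strand from the leg $2v$ runs through the neighbours of $v+1$, from $v$ to $v+2$, and leaves by the leg $2v+3$. So the strand permutation is $i\mapsto i+3$.

The graph has $n+m-2$ faces. The polygon has $2m-3$ sides and diagonals, so a plabic refinement adds $\sum_v(\deg v-3)=3m-6$ faces. The total is $3(n-3)+1$. By (A3) and Proposition \ref{prop:graph},
\[
\mg(\cK,[A])\le n+m-3=\frac{3n}2-3\qquad\text{for all }[A]\in\TNN(3,n).
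\]
For $k=3$ the lower bound of Theorem \ref{thm:worst}(2) has the same value. This proves Theorem \ref{thm:worst}(3). \qed

\smallskip
For example, the Le--graph of $\TP(3,8)$ gives genus $15$. By our theorems, genus $9$ is always enough and is needed on an open set. Genus $8$ is enough on another open set, and genus at most $7$ occurs only on a set of measure zero.

\appendix
\section{Positroid cells and Grassmannian graphs}

A \emph{Grassmannian graph} \cite{Pos2} is a graph embedded in a disk, with $n$ boundary vertices of degree one numbered clockwise. Each internal vertex has a type $(a,m)$, where $m$ is its degree. A \emph{strand} which enters such a vertex by the $i$--th edge, in clockwise order, leaves by the $(i+a)$--th edge. The strands define a permutation of the boundary vertices. A \emph{perfect orientation} $\cO$ has exactly $a$ incoming edges at each vertex of type $(a,m)$. We write $I(\cO)$ for its set of boundary sources.

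A trivalent \emph{plabic graph} has only the types $(1,3)$ and $(2,3)$. A \emph{plabic refinement} replaces each vertex of type $(a,m)$ by a reduced plabic graph for $\TP(a,m)$. This keeps the strand permutation and adds $(a-1)(m-a-1)$ faces for that vertex.

We use the following known facts.

\smallskip\noindent\textbf{(A1)}
The closure of a positroid cell is a union of cells, whose matroids are contained in its matroid. The closure order is graded by dimension. The cells of dimension zero are the points with a single base, and $\TP(k,n)$ is dense in $\TNN(k,n)$ \cite{Pos,PSW}.

\smallskip\noindent\textbf{(A2)}
A reduced plabic graph for a cell of dimension $d$ has $d+1$ faces. Fix a perfect orientation $\cO_*$. For positive edge weights, let $w(\cO)$ be the product of the weights of the edges on which $\cO$ differs from $\cO_*$. Then the sums $\sum_{I(\cO)=I}w(\cO)$ are the Pl\"ucker coordinates of a point of the cell, and every point of the cell arises in this way \cite{Pos,PSW,Tal}.

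\smallskip\noindent\textbf{(A3)}
A trivalent plabic graph with strand permutation $i\mapsto i+k\pmod n$ and with $k(n-k)+1$ faces is reduced, and its cell is $\TP(k,n)$ \cite{Pos,FWZ}.

\smallskip\noindent\textbf{(A4)}
Let $n$ be even and $2\le k\le n-2$. Consider the permutation which sends $i$ to $i+k-1$ for odd $i$, and to $i+k+1$ for even $i$. It has $n/2$ alignments, so its cell has dimension $k(n-k)-n/2$ \cite{Pos}. Its Grassmann necklace consists of the sets $[i,i+k-1]$ for even $i$ and $[i,i+k-2]\cup\{i+k\}$ for odd $i$. By Oh's theorem \cite{Oh}, the bases are the sets which dominate the $i$--th term of the necklace in the Gale order starting at $i$, for every $i$. Hence the only non--bases are the cyclic intervals $[i,i+k-1]$ with $i$ odd.

\end{document}
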